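\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\M}{\mathcal M}

\begin{document}

\title[An entropy proof of a maximal multiplier theorem]{An entropy proof of the maximal theorem for H\"ormander-type spectral multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a nonnegative self-adjoint operator on a doubling space whose heat kernel has a Gaussian upper bound, and two-sided Gaussian bounds relative to a harmonic function $h$. Chen, Lin, Wu and Yan proved a $\sqrt{\log(1+N)}$ bound in $L^p$ for the maximum of $N$ spectral multipliers of $L$, and deduced sufficient conditions for the boundedness of $\sup_{t>0}|m(tL)f|$. We give a short proof of these results. After dualizing, the estimate follows from the growth of an entropy along the heat flow. No dyadic cubes, good-$\lambda$ inequalities, kernel regularity or Muckenhoupt weights are used. The proof also removes the weight condition on $h$, weakens the decay condition on $m$, and requires no more smoothness for continuous dilations than for dyadic ones.
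\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
All dilates $m(t\cdot)$ of a Mikhlin--H\"ormander symbol on $\RR^n$ have the same $L^p$ multiplier norm. Nevertheless, Christ, Grafakos, Honz\'ik and Seeger \cite{CGHS} showed that the associated maximal operator can be unbounded on every $L^p$, and that the maximum of $N$ such multipliers can have norm at least $c\sqrt{\log N}$. Grafakos, Honz\'ik and Seeger \cite{GHS} proved the matching upper bound. They deduced that the supremum over dilations is bounded if suitable Sobolev norms of the dyadic pieces of $m$ are dominated by a sequence $\omega$ whose nonincreasing rearrangement $\omega^*(0)\ge\omega^*(1)\ge\cdots$ satisfies
\begin{equation}\label{old}
\omega^*(0)+\sum_{\ell\ge2}\frac{\omega^*(\ell)}{\ell\sqrt{\log\ell}}<\infty .
\end{equation}
Their proof compares Littlewood--Paley pieces with dyadic martingale differences and applies the good-$\lambda$ inequality of Chang, Wilson and Wolff \cite{CWW}. Choi \cite{Choi} treated stratified groups. Recently Kamont, Karagulyan and Lacey \cite{KKL} obtained sharp bounds of this kind on $\RR^n$, also with several parameters, from martingale estimates in smooth Banach spaces. They too pass to the Haar system, using the regularity and cancellation of the kernels.

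\subsection{Spectral multipliers}
Let $(X,d,\mu)$ be a metric measure space such that $\mu(B(x,\lambda r))\le C\lambda^n\mu(B(x,r))$ for all $\lambda\ge1$. Let $L$ be a nonnegative self-adjoint operator on $L^2(d\mu)$. Throughout the paper the kernel of $T_t=e^{-tL}$ satisfies
\begin{equation}\label{GE}\tag{GE}
|T_t(x,y)|\le\frac{C}{\mu(B(x,\sqrt t))}\,e^{-d(x,y)^2/ct},
\end{equation}
and there is a function $h:X\to(0,\infty)$ such that, for all $t>0$,
\begin{gather}
T_th=h,\label{H1}\tag{H-1}\\
\frac{C^{-1}}{V(x,t)}\,e^{-d(x,y)^2/c_1t}\le\frac{T_t(x,y)}{h(x)h(y)}\le\frac{C}{V(x,t)}\,e^{-d(x,y)^2/c_2t},\label{H2}\tag{H-2}
\end{gather}
where $V(x,t)=\int_{B(x,\sqrt t)}h^2d\mu$. The Plancherel condition with exponent $q\in[2,\infty]$ is the estimate
\begin{equation}\label{Pl}
\int_X|K_{F(\sqrt L)}(x,y)|^2d\mu(x)\le\frac{C}{\mu(B(y,R^{-1}))}\|F(R\cdot)\|_{L^q}^2,\qquad \operatorname{supp}F\subseteq[0,R].
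\end{equation}
Fix $\phi\in C_c^\infty(\RR)$, supported in $[1/2,2]$, whose dyadic dilates have no common zero in $(0,\infty)$. A dyadic partition of unity is an example. For a bounded Borel function $m$ put
$$
M^{\rm dyad}_{m,L}f=\sup_{k\in\ZZ}|m(2^kL)f|,\qquad M_{m,L}f=\sup_{t>0}|m(tL)f| .
$$

Chen, Lin, Wu and Yan \cite[Theorem 1.4]{CLWY} extended the theorem of \cite{GHS} to this setting. They assume \eqref{Pl}, \eqref{old} and
\begin{equation}\label{sob}
\|\phi\,m(2^k\cdot)\|_{W^q_s}\le\omega(k),\qquad k\in\ZZ,
\end{equation}
together with $1\le r<2$, $r<p<\infty$ and $h^{p-2}\in A_{p/r}(h^2d\mu)$. Their conclusion is that $M^{\rm dyad}_{m,L}$ is bounded on $L^p(d\mu)$ if $s>n/r$, and that $M_{m,L}$ is bounded if $s>n/r+1/p$. Our purpose is to give a simpler proof, which yields the following statement.

\begin{theorem}\label{main}
Assume \eqref{Pl} for some $q\in[2,\infty]$. Let $1<p<\infty$ and $s>n/\min\{p,2\}$. Suppose that the bounded Borel function $m$ satisfies \eqref{sob} and that
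\begin{equation}\label{new}
\Omega:=|m(0)|+\omega^*(0)+\Big(\sum_{\ell\ge1}\frac{\omega^*(\ell)^2}{\ell}\Big)^{1/2}<\infty .
\end{equation}
Then $M^{\rm dyad}_{m,L}$ and $M_{m,L}$ are bounded on $L^p(d\mu)$, with norm at most $C\Omega$.
\end{theorem}

This contains both parts of \cite[Theorem 1.4]{CLWY}. Indeed $n/r>n/\min\{p,2\}$. Also, since $\omega^*$ is nonincreasing, \eqref{old} gives $\omega^*(\ell)\le C/\sqrt{\log\ell}$ for $\ell\ge2$, and hence \eqref{new}. Condition \eqref{old} says that $\{2^{j/2}\omega^*(2^{2^j})\}$ belongs to $\ell^1$, whereas \eqref{new} asks only for $\ell^2$. We do not address the case of $\ell^\infty$, which is Problem 3 of \cite{GHS}.

A variant of one lemma gives a second result. It contains \cite[Theorem 1.5]{CLWY}, where $1<p\le2$ and \eqref{sob} is assumed for some $q\ge 2$ and $s>n/2+1/q'$.

\begin{theorem}\label{second}
Suppose that \eqref{new} holds and that \eqref{sob} holds with $q=2$ and $s>(n+1)/2$. Then $M_{m,L}$ is bounded on $L^p(d\mu)$ for all $1<p<\infty$. Condition \eqref{Pl} is not required.
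\end{theorem}

Both theorems come from an estimate for families of multipliers. Its last assertion contains \cite[Theorem 1.6]{CLWY}.

\begin{theorem}\label{family}
Let $p,q,s$ be as in Theorem~\ref{main}, and let $a_1\ge a_2\ge\cdots\ge0$. Let $\{m_i\}$ be a countable family of bounded Borel functions such that $|m_i(0)|\le a_1$ and
\begin{equation}\label{count}
\#\big\{i:\|\phi\,m_i(2^j\cdot)\|_{W^q_s}>a_\ell\big\}<\ell\qquad\text{for all }j\in\ZZ,\ \ell\ge1 .
\end{equation}
Then
$$
\Big\|\sup_i|m_i(L)f|\Big\|_p\le C\Big(\sum_{\ell\ge1}\frac{a_\ell^2}{\ell}\Big)^{1/2}\|f\|_p .
$$
In particular, if $|m_i(0)|+\sup_{t>0}\|\phi\,m_i(t\cdot)\|_{W^q_s}\le B$ for $1\le i\le N$, then
$$
\Big\|\max_{1\le i\le N}|m_i(L)f|\Big\|_p\le CB\sqrt{\log(1+N)}\,\|f\|_p .
$$
\end{theorem}

The proof in \cite{CLWY} uses dyadic cubes, H\"older continuity of the Doob-transformed heat kernel, a comparison with the martingale square function, and a weighted Chang--Wilson--Wolff inequality. A tiling lemma and a randomization then reduce dilations to finite families. We replace all of this by one observation. Test $m_i(L)f$ against $g_i\ge0$ and put $G=\sum_ig_i$. Then $(T_tg_i/T_tG)_i$ is a probability vector, and its value at time $2t$ is an average of its values at time $t$. The square of its $\ell^1$ oscillation is controlled by the gain in entropy. These gains telescope, and the entropy never exceeds $\log N$. A modified entropy handles \eqref{count} at no extra cost.

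Several ingredients have precedents. Neyman \cite{Ney} bounded the $\ell^1$ variation of a martingale of probability vectors by entropy in this way, and Sandomirskiy \cite{San} used entropy-like functionals for infinitely many states. A duality between the logarithmic Sobolev and Chang--Wilson--Wolff inequalities appears in \cite{INV}. The link between uniform convexity and Littlewood--Paley estimates for semigroups is developed in \cite{MTX}. The weights $W_j$ in Section~\ref{s3} imitate the proof of Fefferman's inequality for martingales \cite{Gar}. The passage to continuous dilations is Kolmogorov's chaining.

Section~\ref{s2} recalls three standard estimates and proves two elementary lemmas. The entropy argument is in Section~\ref{s3}. Theorem~\ref{family} is proved in Section~\ref{s4}, and Theorems~\ref{main} and~\ref{second} in Section~\ref{s5}. Section~\ref{s6} lists examples. No result of \cite{CLWY} is used in the proofs.

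\subsection{Notations}
Integrals and $L^p$ norms on $X$ refer to $\mu$, and pointwise inequalities hold almost everywhere. The supremum over $t>0$ is the least upper bound in the lattice of measurable functions; see also the end of Section~\ref{s51}. By density we take $f\in L^2\cap L^p$. We write $\M$ for the uncentered Hardy--Littlewood maximal operator, and $\M_rf=(\M|f|^r)^{1/r}$.

We put $\|b\|_{W^q_s}=\|(I-d^2/d\lambda^2)^{s/2}b\|_{L^q(\RR)}$, and take members of $W^q_s$ to be continuous when $s>1/q$. For $q<\infty$, condition \eqref{Pl} makes null subsets of $(0,\infty)$ irrelevant. On functions with support in a fixed compact set, smooth multiplications and changes of variable are bounded from $W^q_s$ to $W^q_\sigma$ for $\sigma<s$, including when $q=\infty$. Such losses are harmless, since all conditions on $s$ are open. Finally, we set $\tilde\phi=\bar\phi/\sum_k|\phi(2^k\cdot)|^2$, so that
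\begin{equation}\label{pu}
\sum_{j\in\ZZ}(\phi\tilde\phi)(2^j\lambda)=1,\qquad\lambda>0 .
\end{equation}

\section{Preliminaries}\label{s2}

\subsection{The Littlewood--Paley function}
By \eqref{GE} and doubling,
\begin{equation}\label{TM}
|T_tf(y)|\le C\M f(z)\qquad\text{whenever }d(y,z)<\sqrt t .
\end{equation}
We quote three published results. Here $1<p<\infty$.

\smallskip
(A) \emph{The Fefferman--Stein inequality} \cite{GLY}. If $1\le r<\min\{p,2\}$, then $\M_r$ is bounded on $L^p(\ell^2)$.

\smallskip
(B) \emph{The multiplier theorem} \cite[Theorem 3.1]{DOS}. Under \eqref{GE}, for $\sigma>n/2$,
$$
\|F(L)\|_{L^p\to L^p}\le C\Big(|F(0)|+\sup_{t>0}\|\phi F(t\cdot)\|_{W^\infty_\sigma}\Big).
$$
By Khintchine's inequality, every Schwartz function $\psi$ on $[0,\infty)$ with $\psi(0)=0$ therefore satisfies
\begin{equation}\label{LP}
\Big\|\Big(\sum_{j\in\ZZ}|\psi(2^jL)f|^2\Big)^{1/2}\Big\|_p\le C\|f\|_p .
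\end{equation}

(C) \emph{The weighted Plancherel estimate} \cite[Lemma 4.3]{DOS}. Under \eqref{GE} and \eqref{Pl}, if $0<\sigma<s$ and $b$ is supported in $[1/2,2]$, then
$$
\int_X|K_{b(tL)}(x,y)|^2\Big(1+\frac{d(x,y)}{\sqrt t}\Big)^{2\sigma}d\mu(y)\le\frac{C\|b\|_{W^q_s}^2}{\mu(B(x,\sqrt t))}.
$$

The next lemma is the only place where the assumptions on $p,q,s$ enter. It is a version of a familiar pointwise bound; compare \cite[Section 4]{GHS}.

\begin{lemma}\label{major}
Let $p,q,s$ be as in Theorem~\ref{main}, and let $\psi\in C_c^\infty(\RR)$ be supported in $[1/2,2]$. For each $f$ there are nonnegative $f_j\in L^2$ such that $\|(\sum_jf_j^2)^{1/2}\|_p\le C\|f\|_p$ and
$$
|b(2^jL)\psi(2^jL)f|\le\|b\|_{W^q_s}\,f_j
$$
for all $j\in\ZZ$ and all $b$ supported in $[1/2,2]$.
\end{lemma}

\begin{proof}
Choose $1\le r<\min\{p,2\}$ and $\sigma$ with $n/r<\sigma<s$. Put $t=2^j$ and $v_j=e^{tL}\psi(tL)f$, so that $w:=\psi(tL)f=T_tv_j$. Fix $x$, and let $\beta=\M_r(\M v_j)(x)$ and $B_k=B(x,2^k\sqrt t)$.

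By \eqref{TM}, the mean of $|w|^r$ over $B_k$ is at most $C\beta^r$. If $y\in B_k$, then $B(y,\sqrt t)\subseteq B_{k+1}\subseteq B(y,2^{k+2}\sqrt t)$, so \eqref{TM} also gives
$$
|w(y)|^r\le\frac{C}{\mu(B(y,\sqrt t))}\int_{B_{k+1}}(\M v_j)^r\le C2^{kn}\beta^r .
$$
Hence the mean of $|w|^2=|w|^{2-r}|w|^r$ over $B_k$ is at most $C2^{kn(2/r-1)}\beta^2$. Now use (C) and the Cauchy--Schwarz inequality on $B_0$ and on each $B_k\setminus B_{k-1}$:
$$
|b(tL)w(x)|\le C\|b\|_{W^q_s}\sum_{k\ge0}2^{-k\sigma}\frac{\|w\|_{L^2(B_k)}}{\mu(B_0)^{1/2}}\le C\|b\|_{W^q_s}\sum_{k\ge0}2^{-k(\sigma-n/r)}\beta .
$$
So we may take $f_j=C\M_r(\M v_j)$. The norm estimate follows from (A) and \eqref{LP}.
\end{proof}

\subsection{The harmonic function}

\begin{lemma}\label{harnack}
Let $A=1+10c_2/c_1$. For all $t>0$ and $v\ge0$,
\begin{equation}\label{har}
0<T_t(x,y)\le CT_{At}(x,y),\qquad h\,T_{2t}\big((T_tv)^2/h\big)\le C(T_{At}v)^2 .
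\end{equation}
\end{lemma}

\begin{proof}
The kernel $k_t(x,y)=T_t(x,y)/(h(x)h(y))$ is symmetric, and $\int k_t(x,\cdot)h^2=1$ by \eqref{H1}. Restricting this integral to $B(x,\sqrt{At})$ and using the lower bound in \eqref{H2}, we get $V(x,At)\le CV(x,t)$. Thus \eqref{H2} gives
$$
k_t(x,y)+k_{2t}(x,y)\le\frac{C}{V(y,t)}e^{-d(x,y)^2/2c_2t},\qquad k_{At}(x,y)\ge\frac{C^{-1}}{V(y,t)}e^{-d(x,y)^2/10c_2t}.
$$
This proves the first assertion. Since
$$
d(x,y)^2+d(x,z)^2+d(x,z')^2\le5\big(d(x,y)^2+d(y,z)^2+d(y,z')^2\big),
$$
it also shows that
$$
k_{2t}(x,y)\,k_t(y,z)\,k_t(y,z')\le C\,k_{At}(x,y)\,k_{At}(x,z)\,k_{At}(x,z').
$$
Multiply by $h(x)^2h(y)^2(hv)(z)(hv)(z')$ and integrate in $y,z,z'$ to obtain the second assertion.
\end{proof}

\section{An entropy estimate for the Littlewood--Paley operators}\label{s3}

Set
$$
P_j=T_{2^j},\qquad Q_j=T_{2^j/A}-T_{2^j}.
$$
Then $P_j^2=P_{j+1}$, and $|Q_j(x,y)|\le CP_j(x,y)$ by \eqref{har}. In this section we fix $a_1\ge\cdots\ge a_N\ge0$ and put $K=\sum_{\ell=1}^Na_\ell^2/\ell$. The constants $C$ do not depend on $N$ or on the $a_\ell$.

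\begin{proposition}\label{key}
Let $j$ range over a finite interval $j_0\le j\le j_1$. For each $j$, let $(\omega_{ij})_{i=1}^N$ be a permutation of $(a_\ell)_{\ell=1}^N$. Let $g_i,F_j\in L^2$ be nonnegative, and let $G=\sum_ig_i$. Then
$$
\sum_{i,j}\omega_{ij}\int F_j|Q_jP_jg_i|\le a_1\sum_j\int F_j|Q_jP_jG|+C\sqrt K\int G\Big(\sum_jh\,P_{j+1}(F_j^2/h)\Big)^{1/2}.
$$
\end{proposition}

The proof uses the following substitute for Pinsker's inequality. For a probability vector $\rho=(\rho_1,\dots,\rho_N)$ define
$$
H(\rho)=\sum_{i=1}^N\eta(\rho_i),\qquad\eta(\xi)=\sum_{\ell=1}^N\frac{a_\ell^2}{\ell}\,\frac{\xi}{1+\ell^2\xi}.
$$
Clearly $0\le H\le K$. When all $a_\ell=1$, the function $\eta(\xi)$ is comparable to $\xi\log(2/\xi)$ for $N^{-2}\le\xi\le1$, so $H$ behaves like the usual entropy.

\begin{lemma}\label{pinsker}
Let $\rho$ be a random probability vector with mean $\bar\rho$, and let $(\omega_i)$ be a permutation of $(a_\ell)$. Then
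$$
\Big(\sum_i\omega_i\,\EE|\rho_i-\bar\rho_i|\Big)^2\le128\,\big(H(\bar\rho)-\EE H(\rho)\big).
$$
\end{lemma}

\begin{proof}
Since $H$ is symmetric, we may assume that $\omega_i=a_i$. Let $0\le\xi\le1$ and $\kappa=\min\{i,\xi^{-1/2}\}\ge1$. Keeping only the terms with $\ell\le\kappa$, we find
$$
-\eta''(\xi)=\sum_\ell\frac{2\ell a_\ell^2}{(1+\ell^2\xi)^3}\ge\frac{a_i^2}{4}\sum_{\ell\le\kappa}\ell\ge\frac{a_i^2\kappa^2}{16}\ge\frac{a_i^2}{16(\xi+i^{-2})}.
$$
Expand $\eta(\rho_i)$ about $\bar\rho_i$ by Taylor's formula. The linear term has mean zero, so
$$
H(\bar\rho)-\EE H(\rho)\ge\frac1{32}\sum_i\EE\,\frac{a_i^2(\rho_i-\bar\rho_i)^2}{\rho_i+\bar\rho_i+i^{-2}} .
$$
The denominators sum to less than $4$, and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We may assume that $G\ne0$. Put
$$
U_j=P_jG>0,\qquad\rho_j=\Big(\frac{P_jg_i}{U_j}\Big)_{i=1}^N,\qquad Z_j=U_jH(\rho_j),\qquad D_j=Z_{j+1}-P_jZ_j .
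$$
Then $U_{j+1}=P_jU_j$ and $0\le Z_j\le KU_j$. We write $\rho_{ij}$ for the $i$th component of $\rho_j$.

\smallskip
\emph{Step 1: a single scale.} Fix $x$, and let $\EE$ denote integration against the probability measure $P_j(x,y)U_j(y)\,d\mu(y)/U_{j+1}(x)$. Then
$$
\EE\rho_j=\rho_{j+1}(x),\qquad D_j(x)=U_{j+1}(x)\big(H(\EE\rho_j)-\EE H(\rho_j)\big)\ge0 .
$$
Moreover,
$$
Q_jP_jg_i(x)=\rho_{i,j+1}(x)\,Q_jU_j(x)+\int Q_j(x,y)U_j(y)\big(\rho_{ij}(y)-\rho_{i,j+1}(x)\big)\,d\mu(y).
$$
The last integral has modulus at most $CU_{j+1}(x)\,\EE|\rho_{ij}-\EE\rho_{ij}|$. Multiply by $\omega_{ij}$, sum in $i$, and apply Lemma~\ref{pinsker}. This gives
\begin{equation}\label{one}
\sum_i\omega_{ij}|Q_jP_jg_i|\le a_1|Q_jP_jG|+C(U_{j+1}D_j)^{1/2}.
\end{equation}

\emph{Step 2: summing the scales.} Define nonnegative functions in $L^2$ by downward recursion:
$$
W_{j_1+1}=0,\qquad W_j^2=F_j^2+(P_{j+1}W_{j+1})^2,\qquad\delta_j=W_j-P_{j+1}W_{j+1}.
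$$
Then $F_j^2\le2\delta_jW_j$. Since the $P_j$ are self-adjoint, summation by parts gives
\begin{gather*}
\Sigma:=\sum_j\int\delta_jU_{j+1}=\sum_j\int(W_jU_{j+1}-W_{j+1}U_{j+2})=\int G\,P_{j_0+1}W_{j_0},\\
\sum_j\int W_jD_j=\sum_j\int\delta_jZ_{j+1}-\int Z_{j_0}P_{j_0}W_{j_0}\le K\Sigma .
\end{gather*}
Therefore, by the Cauchy--Schwarz inequality,
\begin{equation}\label{two}
\sum_j\int F_j(U_{j+1}D_j)^{1/2}\le(2\Sigma)^{1/2}(K\Sigma)^{1/2}=\sqrt{2K}\int G\,P_{j_0+1}W_{j_0}.
\end{equation}

It remains to bound $P_{j_0+1}W_{j_0}$. By \eqref{H1} and the Cauchy--Schwarz inequality, $(T_tw)^2\le h\,T_t(w^2/h)$. Using this in the definition of $W_j$, we get
$$
P_{j+1}(W_j^2/h)\le P_{j+1}(F_j^2/h)+P_{j+2}(W_{j+1}^2/h).
$$
Iterating,
\begin{equation}\label{three}
(P_{j_0+1}W_{j_0})^2\le h\,P_{j_0+1}(W_{j_0}^2/h)\le\sum_jh\,P_{j+1}(F_j^2/h).
\end{equation}
The proposition follows from \eqref{one}, \eqref{two} and \eqref{three}.
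\end{proof}

\section{Proof of Theorem~\ref{family}}\label{s4}

By monotone convergence we may assume that $1\le i\le N$. The projection of $f$ onto $\ker L$ is the $L^2$ limit of $T_tf$ as $t\to\infty$, so it is bounded pointwise by $C\M f$. Since $|m_i(0)|\le a_1\le\sqrt K$, we may thus assume that $m_i(0)=0$.

Let $b_{ij}=\phi\,m_i(2^{-j}\cdot)$. By \eqref{count}, for each $j$ there is a permutation $(\omega_{ij})_i$ of $a_1,\dots,a_N$ such that $\|b_{ij}\|_{W^q_s}\le\omega_{ij}$. Define $\psi\in C_c^\infty(\RR)$ by
$$
\tilde\phi(\lambda)=e^{-2\lambda}(e^{-\lambda/A}-e^{-\lambda})\psi(\lambda).
$$
By \eqref{pu} and the spectral theorem,
$$
m_i(L)f=\sum_{j\in\ZZ}P_jQ_jP_j\,b_{ij}(2^jL)\psi(2^jL)f\qquad\text{in }L^2 .
$$
Take $f_j$ from Lemma~\ref{major} and put $F_j=P_jf_j$. For nonnegative $g_i\in L^2\cap L^{p'}$ we obtain
$$
\Big|\sum_i\int g_i\,m_i(L)f\Big|\le\sum_{i,j}\omega_{ij}\int F_j|Q_jP_jg_i| .
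$$
By \eqref{TM} and \eqref{har}, both $F_j^2$ and $h\,P_{j+1}(F_j^2/h)$ are at most $C(\M f_j)^2$. Apply Proposition~\ref{key} on finite intervals that exhaust $\ZZ$. Then use (A), Lemma~\ref{major}, and \eqref{LP} with exponent $p'$ for the function $e^{-\lambda}(e^{-\lambda/A}-e^{-\lambda})$. With $G=\sum_ig_i$, the result is
\begin{align*}
\Big|\sum_i\int g_i\,m_i(L)f\Big|&\le C\sqrt K\int\Big(\sum_j(\M f_j)^2\Big)^{1/2}\Big[\Big(\sum_j|Q_jP_jG|^2\Big)^{1/2}+G\Big]\\
&\le C\sqrt K\,\|f\|_p\|G\|_{p'} .
\end{align*}
Splitting complex $g_i$ into four nonnegative parts gives the same bound with $G=\sum_i|g_i|$. The duality between $L^p(\ell^\infty_N)$ and $L^{p'}(\ell^1_N)$ now proves the first assertion. For the second, take $a_\ell=B$ for $\ell\le N$ and $a_\ell=0$ for $\ell>N$. \qed

\section{Proof of Theorem~\ref{main} and Theorem~\ref{second}}\label{s5}

\subsection{Proof of Theorem~\ref{main}}\label{s51}
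At most $\ell$ integers $k$ satisfy $\omega(k)>\omega^*(\ell)$. Hence the family $\{m(2^i\cdot)\}_{i\in\ZZ}$ satisfies the hypotheses of Theorem~\ref{family} with $a_1=\omega^*(0)+|m(0)|$ and $a_\ell=\omega^*(\ell-1)$ for $\ell\ge2$. This gives
\begin{equation}\label{dyad}
\|M^{\rm dyad}_{m,L}f\|_p\le C\Omega\|f\|_p .
\end{equation}

For continuous dilations, fix $\sigma$ with $n/\min\{p,2\}<\sigma<s$. There is an $\varepsilon>0$ such that
\begin{equation}\label{holder}
\big\|\phi\,[m(2^k\tau\cdot)-m(2^k\tau'\cdot)]\big\|_{W^q_\sigma}\le C|\tau-\tau'|^\varepsilon\max_{|l|\le2}\omega(k+l),\qquad\tau,\tau'\in[1,2].
\end{equation}
Indeed, by \eqref{pu}, on $[1/2,4]$ the function $m(2^k\cdot)$ is a sum of fixed dilates of $\tilde\phi\phi\,m(2^{k+l}\cdot)$ with $|l|\le2$. For compactly supported $b$, the map $\tau\mapsto b(\tau\cdot)$ is bounded with no loss of derivatives and Lipschitz with the loss of one derivative. Interpolation gives \eqref{holder}. (For $q=\infty$, work in H\"older spaces of order between $\sigma$ and $s$.)

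For $\nu\ge1$ and $i\in\ZZ$ put
$$
m_{\nu,i}=m(2^{(i+1)/2^\nu}\cdot)-m(2^{i/2^\nu}\cdot),\qquad\Delta_\nu=\sup_{i\in\ZZ}|m_{\nu,i}(L)f| .
$$
Then $m_{\nu,i}(0)=0$, and by \eqref{holder},
$$
\|\phi\,m_{\nu,i}(2^j\cdot)\|_{W^q_\sigma}\le C2^{-\nu\varepsilon}\max_{|l|\le2}\omega\big(j+\lfloor i/2^\nu\rfloor+l\big).
$$
For fixed $j$, each $\omega(k)$ occurs on the right for $R=5\cdot2^\nu$ values of $i$. So \eqref{count} holds, with $\sigma$ in place of $s$, for $a_\ell=C2^{-\nu\varepsilon}\omega^*(\lfloor(\ell-1)/R\rfloor)$. Since $\sum_{kR<\ell\le(k+1)R}1/\ell\le1/k$ for $k\ge1$, Theorem~\ref{family} gives
\begin{equation}\label{level}
\|\Delta_\nu\|_p\le C2^{-\nu\varepsilon}\sqrt\nu\;\Omega\|f\|_p .
\end{equation}

Given $t>0$, let $t_\nu$ be the largest number of the form $2^{i/2^\nu}$, $i\in\ZZ$, not exceeding $t$. Then $|m(t_\nu L)f-m(t_{\nu-1}L)f|\le\Delta_\nu$. Also $m(t_\nu L)f\to m(tL)f$ in $L^p$, by \eqref{holder} and Theorem~\ref{family} for a single multiplier. Hence
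$$
|m(tL)f|\le M^{\rm dyad}_{m,L}f+\sum_{\nu\ge1}\Delta_\nu ,
$$
and the theorem follows from \eqref{dyad} and \eqref{level}. \qed

\smallskip
As in Kolmogorov's continuity theorem, $\lim_\nu m(t_\nu L)f(x)$ exists and is continuous in $t$ at every $x$ where $\sum_\nu\Delta_\nu(x)<\infty$. For this version of $m(tL)f$, the function $M_{m,L}f$ is the pointwise supremum.

\subsection{Proof of Theorem~\ref{second}}
It suffices to prove the conclusion of Lemma~\ref{major} for $q=2$, $s>(n+1)/2$ and $1<p<\infty$, without \eqref{Pl}. Sections~\ref{s4} and~\ref{s51} then apply unchanged, with $(n+1)/2<\sigma<s$ in \eqref{holder}. We expand the multiplier in exponentials, a standard device; see \cite{DK,CFLY} for related maximal estimates.

Write $\langle k\rangle=(1+k^2)^{1/2}$. If $b$ is supported in $[1/2,2]$, then $b(\lambda)=\sum_k\hat b_ke^{ik\lambda}$ uniformly on $[-\pi,\pi]$, and $\sum_k\langle k\rangle^{2s}|\hat b_k|^2\le C\|b\|_{W^2_s}^2$. By the Cauchy--Schwarz inequality, the pointwise bound of Lemma~\ref{major} holds with
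$$
f_j=C\Big(\sum_{k\in\ZZ}\langle k\rangle^{-2s}\big|e^{ik2^jL}\psi(2^jL)f\big|^2\Big)^{1/2}\in L^2 .
$$
To estimate the norm, we may restrict $j$ and $k$ to finite sets. With independent random signs $\epsilon_j$ and $\epsilon_k'$, put
$$
\theta(\lambda)=\sum_k\epsilon_k'\langle k\rangle^{-s}e^{ik\lambda},\qquad F(\lambda)=\sum_j\epsilon_j(\psi\theta)(2^j\lambda).
$$
Choose $n/2<\alpha<\alpha'<s-1/2$ and $\max\{p,1/(\alpha'-\alpha)\}<u<\infty$. Khintchine's inequality in two indices, (B) with smoothness $\alpha$, and the Sobolev embedding on the circle $\mathbb T$ give
$$
\Big\|\Big(\sum_jf_j^2\Big)^{1/2}\Big\|_p^p\le C\,\EE\|F(L)f\|_p^p\le C\|f\|_p^p\,\EE\|\theta\|^p_{W^u_{\alpha'}(\mathbb T)} .
$$
By Khintchine's inequality again, $\EE\|\theta\|^u_{W^u_{\alpha'}(\mathbb T)}\le C\big(\sum_{k\in\ZZ}\langle k\rangle^{2(\alpha'-s)}\big)^{u/2}<\infty$. \qed

\section{Applications}\label{s6}

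Conditions \eqref{GE}, \eqref{H1}, \eqref{H2} and \eqref{Pl} are checked in \cite[Section 7]{CLWY} for the following operators.
\begin{itemize}
\item With $q=2$: the Schr\"odinger operators $-\Delta+\gamma|x|^{-2}$ on $\RR^n$, where $n\ge3$ and $\gamma>0$, and a class of scattering operators on $\RR^3$.
\item With $q=\infty$: Bessel operators, and Laplace--Beltrami operators on complete doubling manifolds with the Poincar\'e inequality.
\end{itemize}
Theorems~\ref{main}--\ref{family} apply to all of them, with no weight condition to verify. For example, for the inverse-square potential, $M_{m,L}$ is bounded on $L^p(\RR^n)$ for all $2\le p<\infty$ as soon as \eqref{new} holds and \eqref{sob} holds with $q=2$ and $s>n/2$.

\end{document}
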